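# Entanglement bounds for transmon arrays under standard and feedback measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local measurements compete with hopping in a transmon array. The entanglement of the resulting trajectories has been studied mainly by simulations, replica calculations and field theory. Here we prove three bounds that use exact Born weights and hold for every system size. For a uniform chain of hard-core bosons, the entanglement entropy grows at most logarithmically with subsystem size, at every nonzero measurement rate and for both standard and feedback measurements. For standard measurements with arbitrary anharmonicity and disorder, the steady-state number fluctuations are at most logarithmic, with an explicit coefficient. Above a size-independent measurement rate, the entropy obeys an area law for arbitrary on-site interactions and in any spatial dimension. The first two bounds come from one observable: the final boson number minus an explicit linear function of the measurement record. Measuring it requires neither post-selection nor simulation of the trajectories.

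## I. Introduction

A many-body system that is measured while it evolves follows a random pure-state trajectory. Unitary dynamics builds entanglement and measurements remove it. Their competition can produce a transition between volume-law and area-law entanglement [1–3]. Observing it directly requires many copies of one trajectory, and the cost of this post-selection is exponential in the number of measurements.

Martín-Vázquez, Tolppanen and Silveri [4] studied this problem for transmons. They compared *standard* number measurements with *feedback* measurements, which reset the measured site to a prescribed occupation. They treated frequent measurements by second-order perturbation theory with two replicas. For up to twelve sites, they found a change from size-dependent to size-independent entanglement, and proposed locating it from the number distribution on one site. They left open whether the size-dependent regime follows a volume law or a logarithmic law, and noted that their indicator is not tied to entanglement in general.

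Much is predicted for related models. For monitored free fermions, a quasiparticle picture excludes a volume law [5], and simulations have suggested a logarithmic phase [6]. Replica sigma models predict that the logarithm eventually saturates in one dimension [7–9]. Field theories also predict logarithmic charge fluctuations in weakly monitored interacting systems [10,11]. These arguments are not rigorous, and the fermionic theories do not include the Jordan–Wigner string carried by a transmon reset.

Proofs cover less. Fidkowski, Haah and Hastings [12] proved polynomial-time purification under random Gaussian unitaries and used it to argue against a volume law. Percolation gives an area law in frequently measured discrete circuits [1,3], but that argument fails when the hopping never switches off. Trivedi and Cirac [13] proved that strongly dissipative continuous-time dynamics can be simulated efficiently, which is a statement about the averaged state.

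There has also been progress on post-selection. Cross-correlations with a classical model of each trajectory bound its entanglement [14,15]. Linear filters of the record recover conditional correlations of Gaussian bosons [16], and record averages estimate a global charge [17]. Moments of the record also reveal transport [18].

In this work, we construct linear filters for the boson number of a subsystem and bound their errors without approximation. This yields a logarithmic entropy bound for hard-core bosons and a logarithmic fluctuation bound for interacting transmons. A separate expansion proves the area law at large measurement rates. To our knowledge, none of these three bounds has been proved before.

Section II defines the model and Sec. III the statistical tools. Section IV states the results, Sec. V compares them with earlier work, and Sec. VI discusses what remains open. The proofs are in Apps. A–D.

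## II. A transmon array under repeated measurements

We take an open chain of $L$ transmons with $d$ levels each, and set $\hbar=1$:

$$
H=\sum_{x=1}^L\Big[\omega_xn_x-\frac{U_x}{2}n_x(n_x-1)\Big]+\sum_{x=1}^{L-1}J_x\big(a_x^\dagger a_{x+1}+\mathrm{h.c.}\big).\tag{1}
$$

Hard-core bosons have $d=2$. The current through the bond $(x,x+1)$ is $J_xj_x$, where $j_x=i(a_x^\dagger a_{x+1}-a_{x+1}^\dagger a_x)$.

Each site is measured at the times of an independent Poisson process of rate $\Gamma$. This is the limit $dt\to0$, with $p=\Gamma dt$, of the circuit in Ref. [4]. After outcome $m$, the site is set to $m'$ with probability $\pi_x(m'|m)$. The Kraus operators are

$$
P_{x,m'm}=\sqrt{\pi_x(m'|m)}\;|m'\rangle\langle m|_x .\tag{2}
$$

Standard measurements have $m'=m$. Feedback measurements have $m'=\alpha_x$ for a prescribed pattern $\alpha$. Feedback applied with any intermediate probability is also covered.

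The chain starts in a Fock state with occupations $n_x^0$. The *record* lists all events $(x,t,m,m')$ up to time $T$ and determines the pure state $\psi$ at that time. We write $\langle\cdot\rangle$ for expectation values in $\psi$ and $\mathbb E$ for the Born average.

Unless stated otherwise, $A=\{1,\dots,\ell\}$ with $\ell<L$. Its von Neumann entropy is $S_A$, its number operator is $N_A$, and

$$
\mathcal F_A=\langle N_A^2\rangle-\langle N_A\rangle^2,\qquad
\Phi_A(\theta)=\ln\langle e^{\theta N_A}\rangle+\ln\langle e^{-\theta N_A}\rangle .\tag{3}
$$

## III. Statistical methods

### A. Residual of the measurement record

Let $Y$ be a real function of the record. Measure $N_A$ at time $T$ and define the *residual* $R$ as the outcome minus $Y$. Every run supplies one sample of $R$.

Given the record, $Y$ is a constant, and shifting $N_A$ by a constant leaves Eq. (3) unchanged. The law of total variance and the Cauchy–Schwarz inequality therefore give

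$$
\mathbb E\,\mathcal F_A\le\operatorname{Var}R,\qquad
\mathbb E\,e^{\Phi_A(\theta)/2}\le\big(\mathbb E\,e^{\theta R}\;\mathbb E\,e^{-\theta R}\big)^{1/2}.\tag{4}
$$

For constant $Y$, $\operatorname{Var}R$ is the dispersion $\Delta N$ of Ref. [4].

To do better, choose a reference density $\bar n$ and a profile $f_x(t)$ that is close to the indicator function $1_A$ at time $T$ and smoother at earlier times. Set

$$
Y=\ell\bar n+\sum_xf_x(0)(n_x^0-\bar n)+\sum_{\rm events}\Big[f_x(t)(m'-m)+\frac{\dot f_x(t)}{\Gamma}(m-\bar n)\Big].\tag{5}
$$

The smeared number $N_f=\sum_xf_x(n_x-\bar n)$ changes through resets, through the motion of the profile, and through hopping. Equation (5) counts the first contribution exactly and estimates the second from the outcomes. The third involves only the gradient of $f$.

### B. Entropy from number statistics

For $d=2$, every trajectory is a Slater determinant of Jordan–Wigner fermions, even with feedback. As shown in App. A,

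$$
S_A=\int_0^\infty\frac{\Phi_A(\theta)}{4\sinh^2(\theta/2)}\,d\theta .\tag{6}
$$

This is a resummed form of the Klich–Levitov formula [19]. Its weight is positive, so upper bounds on $\Phi_A$ give upper bounds on $S_A$.

The variance alone also suffices for a bound. If $d=2$ and $\sigma^2=\operatorname{Var}R\le\ell/2$, then

$$
\mathbb E\,S_A\le2\sigma^2\ln\frac{e\ell}{2\sigma^2}.\tag{7}
$$

## IV. Analytical results for trajectory-averaged quantities

### A. Hard-core bosons at any measurement rate

Let $d=2$, $\omega_x=\omega$ and $J_x=J>0$, as in the main simulations of Ref. [4]. Define

$$
\beta=J/\Gamma,\qquad\Lambda=1+\beta+\beta\ln(1+\ell/\beta).
$$

Let $F(y)=10y^3-15y^4+6y^5$ on $[0,1]$, extended by $0$ to the left and by $1$ to the right. For $|\theta|\ge1$, use Eq. (5) with $\bar n=1/2$ and

$$
f_x(t)=F\Big(\frac{\ell-x}{r(t)}\Big),\qquad r(t)=r_0+J(T-t),\qquad r_0=16(1+\beta)|\theta| .\tag{8}
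$$

Call the residual $R_\theta$. It uses only data from inside $A$, and $R_\theta=R_{-\theta}$.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $\Gamma>0$, every rule $\pi$, every initial Fock state, every $T$ and all $\ell<L$,*

$$
\ln\mathbb E\,e^{\theta R_\theta}\le C\theta^2\Lambda\qquad(|\theta|\ge1),\tag{9}
$$

$$
\mathbb E\,S_A\le6\ln\mathbb E\,e^{S_A/6}\le C\Lambda .\tag{10}
$$

At fixed rate, the entropy is therefore $O(\ln\ell)$, uniformly in time. Individual trajectories obey the same bound with high probability, since Markov's inequality gives $\Pr(S_A>C\Lambda+y)\le e^{-y/6}$.

Equation (9) and the convexity of $y\mapsto\cosh\sqrt y$ also give $\mathbb E R_1^2=O(\Lambda^2)$. The measured variance of $R_1$ thus certifies a polylogarithmic entropy through Eq. (7).

The proof is in App. B and needs no knowledge of the steady state. It combines a slowly varying exponential twist, as in McBryan and Spencer [20], with a perturbed test function [21]. It rests on two facts: either type of measurement erases the currents next to the measured site, and hopping conserves the total current away from the ends.

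### B. Number fluctuations at any anharmonicity

Now take standard measurements, with arbitrary $d$, $\omega_x$, $U_x$ and $J_x\ne0$. Fix the boson number $0<N<(d-1)L$. Let $\bar n=N/L$, and let $\rho_N$ be the uniform mixture in that sector. Define

$$
\chi=\operatorname{tr}\big[\rho_N(n_x-\bar n)^2\big],\qquad
\kappa=\max_xJ_x^2\operatorname{tr}\big[\rho_Nj_x^2\big],\qquad
g=\frac{\sqrt{\chi\kappa}}{\Gamma}.
$$

Let $\Omega\ge0$ be the square root of the chain Laplacian, so that $\|\Omega f\|^2=\sum_x(f_{x+1}-f_x)^2$. We choose

$$
f(t)=\exp\big[-\sqrt{\kappa/\chi}\,(T-t)\,\Omega\big]\,1_A .\tag{11}
$$

In Eq. (5) we drop the initial-state sum and keep only events in the window $[T-s,T]$.

**Theorem 2.** *For every $\Gamma>0$,*

$$
\limsup_{T\to\infty}\mathbb E\,\mathcal F_A\le\limsup_{s\to\infty}\lim_{T\to\infty}\mathbb E R^2\le\frac gL\sum_{k=1}^{L-1}\frac{\sin^2(\pi k\ell/L)}{\sin(\pi k/2L)} .\tag{12}
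$$

*For $\ell=L/2$, the right-hand side is at most $g\,(1+\pi^{-1}\ln L)$.*

Neither the filter nor the bound depends on $\omega_x$ or $U_x$. With $J=\max_x|J_x|$,

$$
g=\sqrt{\frac{2L}{L-1}}\;\bar n(1-\bar n)\frac J\Gamma\quad(d=2),\qquad
g\le\sqrt2\,\bar n(1+\bar n)\frac J\Gamma\quad(d>N).\tag{13}
$$

For hard-core bosons with arbitrary disorder, Eqs. (7) and (12) give a steady-state half-chain entropy $O(\ln^2L)$.

The proof is in App. C. Like the classical variance bounds of Ref. [22], it controls an integrated current through the dissipative part of the generator.

### C. Area law at large measurement rates

The last result needs neither Gaussian states nor number conservation. Consider $d$-level systems on a box in $\mathbb Z^D$, measured as in Eq. (2), with

$$
H=\sum_xH_x+\sum_xV_x,\qquad\|V_x\|\le h .
$$

Here $H_x$ is an arbitrary on-site term, and the Hermitian coupling $V_x$ acts on $x,x+\mathbf e_1,\dots,x+\mathbf e_D$. For Eq. (1) one may take $h=2(d-1)J$. Let $\partial A$ be the set of nearest-neighbor bonds joining $A$ to its complement. For $y=h/\Gamma<1$, define

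$$
w=\sqrt y+2\sqrt{y\ln(1/y)}+y\ln(1/y),\qquad q=3^{D+1}-1 .
$$

**Theorem 3.** *If $w\le1/(2eq)$, then for every pure product initial state, every rule $\pi$, every $T$ and every set of sites $A$,*

$$
\mathbb E\,S_A\le C_D(1+\ln d)\,w\,|\partial A| ,\tag{14}
$$

*where $C_D$ depends only on $D$. For a chain, $C_1=40$, and $\Gamma\ge2\times10^5h$ suffices.*

The proof is in App. D. It adapts the exchange argument of disagreement percolation [23] to an expansion whose terms are not positive. Taking a square root before averaging cancels the normalization of the conditional state, so no replica limit is needed.

## V. Comparison with simulations and field theory

The finite-size ansatz of Ref. [4] gives a critical entropy proportional to $L^{\zeta/\nu}$. The fitted ratios are about $0.21$ for standard and $0.26$ for feedback measurements, and the authors regarded the fits as approximate. Theorem 1 shows that no positive power survives at large $L$ in the continuous-time open chain. In particular, the crossing of single-site distributions cannot mark the boundary of a volume-law phase there.

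Theorem 2 likewise excludes power-law growth of the fluctuations for multilevel transmons under standard measurements. If these have a volume-law phase, their fluctuations cannot scale like their entropy in it.

For standard measurements, the steady-state dispersion is $\Delta N_A=\chi\ell(L-\ell)/(L-1)$. It is extensive and independent of $\Gamma$. Subtracting the filtered record reduces its half-chain value to at most $g(1+\pi^{-1}\ln L)$, with no run discarded.

The Gaussian approximation of Ref. [7] predicts a fluctuation $(g/\pi)\ln L$ per cut at weak monitoring, with $g=\sqrt2\,\bar n(1-\bar n)J/\Gamma$. This is the large-$L$ value in Eq. (13). Theorem 2 therefore turns that approximate coefficient into an upper bound at every rate. If the prediction is correct, the filter (11) is optimal to leading logarithmic order in the regime where the prediction applies.

## VI. Discussion and conclusions

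We have shown that the hard-core transmon chain has no volume-law or power-law entanglement at any nonzero measurement rate, with or without feedback. We have also bounded the number fluctuations of interacting transmons and established their area-law phase. The residual provides a post-selection-free observable with a proved relation to trajectory fluctuations and, for hard-core bosons, to entanglement.

All of these are upper bounds. They do not prove the saturation predicted for standard measurements at every rate [7,8], and they do not exclude a transition between logarithmic and area-law scaling. Nor do they establish a volume-law phase at finite anharmonicity. The threshold in Theorem 3 is far above the rates suggested by simulations. A logarithmic bound at all rates for feedback combined with disorder or finite anharmonicity remains open.

## Appendix A: Gaussian trajectories

Let $c_x$ be the Jordan–Wigner fermions. For $d=2$, $H$ is quadratic and number conserving. Each operator in Eq. (2) is proportional to $c_x^\dagger c_x$, to $c_xc_x^\dagger$, or to $c_x$ or $c_x^\dagger$ times $\prod_{y<x}(-1)^{n_y}$. The string is a one-body unitary, and $c_x$ and $c_x^\dagger$ map a Slater determinant to a multiple of another one. Hence $\psi$ is a Slater determinant.

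For $A=\{1,\dots,\ell\}$, the bosonic and fermionic reduced states coincide. Let $\lambda_k$ be the eigenvalues of $\langle c_x^\dagger c_y\rangle$ restricted to $A$. The reduced state is a product of modes occupied with probabilities $\lambda_k$ [24]. With $h_2$ the binary entropy and $v_k=\lambda_k(1-\lambda_k)$,

$$
S_A=\sum_kh_2(\lambda_k),\quad\mathcal F_A=\sum_kv_k,\quad\Phi_A(\theta)=\sum_k\ln\big[1+4v_k\sinh^2(\theta/2)\big].\tag{A1}
$$

Consider one mode in Eq. (6), and put $\mu=1-\lambda$. Integrate by parts using the antiderivative $-1/(e^\theta-1)$ of the weight. The boundary terms vanish, and the substitution $y=e^\theta$ gives

$$
\int_1^\infty\frac{\lambda\mu(y+1)\,dy}{y(\mu+\lambda y)(\lambda+\mu y)}
=\int_1^\infty\Big[\frac1y-\frac{\lambda^2}{\mu+\lambda y}-\frac{\mu^2}{\lambda+\mu y}\Big]dy=h_2(\lambda).
$$

This proves Eq. (6).

The function $\varphi(y)=y\ln(e/y)$ is increasing and concave on $[0,1]$, and $h_2\le\varphi$. Since $\min(\lambda_k,1-\lambda_k)\le2v_k$, we have $h_2(\lambda_k)\le\varphi(2v_k)$. Jensen's inequality gives $\mathbb ES_A\le\ell\varphi(2\mathbb E\mathcal F_A/\ell)$, and Eq. (4) then gives Eq. (7).

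## Appendix B: Proof of Theorem 1

In this appendix, $C$ and the constants in $O(\cdot)$ are absolute, and $\|\cdot\|$ is the operator norm. Fix $|\theta|\ge1$.

### 1. Tilted evolution

Let $Y_t$ be Eq. (5) without the constant $\ell/2$ and with only the events up to time $t$. Define

$$
G=e^{\theta N_f/2},\qquad\tilde\rho(t)=G\;\mathbb E\big[e^{-\theta Y_t}|\psi_t\rangle\langle\psi_t|\big]\,G\ge0 .
$$

The initial state is an eigenstate of $N_{f(0)}$ with eigenvalue $Y_0$, so $\operatorname{tr}\tilde\rho(0)=1$. The operators $N_A$ and $N_{f(T)}$ commute, and $\|N_A-\ell/2-N_{f(T)}\|\le r_0$. Thus

$$
\mathbb E\,e^{\theta R_\theta}\le e^{|\theta|r_0}\operatorname{tr}\tilde\rho(T).\tag{B1}
$$

Introduce

$$
\gamma_x=\tfrac\theta2(f_{x+1}-f_x),\qquad e_x=\beta\sinh\gamma_x,\qquad u_x=\theta\dot f_x/\Gamma,\qquad K=\sum_xe_xj_x,
$$

with $e_0=e_L=0$, and let $N_u=\sum_xu_x(n_x-\tfrac12)$. Direct conjugation gives

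$$
GHG^{-1}=H+H'+i\Gamma K,\qquad H'=J\sum_x(\cosh\gamma_x-1)(a_x^\dagger a_{x+1}+\mathrm{h.c.}).
$$

Writing $P=P_{x,m'm}$, we also have $GPG^{-1}=e^{\theta f_x(m'-m)/2}P$. This factor cancels the reset term in $Y_t$. Consequently

$$
\dot{\tilde\rho}=M\tilde\rho+\tilde\rho M^\dagger+\Gamma\sum_x\Big[\sum_{m,m'}e^{-u_x(m-1/2)}P\tilde\rho P^\dagger-\tilde\rho\Big],\tag{B2}
$$

where $M=-iH-iH'+\Gamma K+\tfrac12\Gamma N_u$.

### 2. Test function

Let $W=e^{K/2}$ and $\check O=WOW^{-1}$. Equation (B2) gives

$$
\frac d{dt}\operatorname{tr}(W\tilde\rho W)=\operatorname{tr}(Q\,W\tilde\rho W)\le\|Q\|\operatorname{tr}(W\tilde\rho W),\tag{B3}
$$

$$
Q=\big(\dot WW^{-1}+\check M+\mathrm{h.c.}\big)+\Gamma\sum_x\Big[\sum_{m,m'}e^{-u_x(m-1/2)}\check P^\dagger\check P-1\Big].
$$

Put $\epsilon=\max_x|e_x|$ and $u=\max_x|u_x|$. Since $0\le F'<2$, Eq. (8) gives

$$
|\gamma_x|\le|\theta|/r\le\tfrac1{16},\qquad\epsilon,u\le2\beta|\theta|/r\le\tfrac18 .\tag{B4}
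$$

The numbers $u_x$, $e_{x-1}$ and $e_x$ all vanish unless $\ell-r-1<x\le\ell$. Let $b$ be the number of sites in this range, so $b\le3\min(r,\ell)$.

Suppose $O$ acts on at most three consecutive sites. An interval of $k$ sites meets at most $k+1$ bonds, each commutator with a bond adds at most one site, and $\|j_x\|=1$. Therefore

$$
\|\mathrm{ad}_K^{\,p}O\|\le(2\epsilon)^p\,4\cdot5\cdots(p+3)\,\|O\|\le p!\,(8\epsilon)^p\|O\| .
$$

Summing the commutator series gives, for $0\le s\le1$,

$$
\|W^sOW^{-s}\|\le2\|O\|,\qquad\|\check O-O\|\le8\epsilon\|O\|,\qquad\big\|\check O-O-\tfrac12[K,O]\big\|\le32\epsilon^2\|O\| .\tag{B5}
$$

### 3. Cancellation of the first-order terms

We apply Eq. (B5) to each local term of $Q$.

(i) The identity $\dot WW^{-1}=\frac12\int_0^1W^s\dot KW^{-s}ds$ gives $\|\dot WW^{-1}\|\le\sum_x|\dot e_x|$.

(ii) With $c_0=c_{L+1}=0$, the uniform chain satisfies

$$
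i[H,K]=J\sum_{x=1}^L(e_x-e_{x-1})\big(2n_x-c_{x-1}^\dagger c_{x+1}-c_{x+1}^\dagger c_{x-1}\big).
$$

Each summand acts on at most three consecutive sites. Since $\check H-H=\frac12\int_0^1W^s[K,H]W^{-s}ds$ and $H$ is Hermitian,

$$
\|-i\check H+\mathrm{h.c.}\|\le CJ\sum_x|e_x-e_{x-1}| .
$$

(iii) $H'$ is Hermitian and $J(\cosh\gamma_x-1)\le\Gamma|e_x|$. Hence $\|-i\check H'+\mathrm{h.c.}\|\le C\Gamma b\epsilon^2$.

(iv) Since $\check K=K$, the rest of $\check M+\mathrm{h.c.}$ equals $2\Gamma K+\Gamma N_u+O(\Gamma bu\epsilon)$.

(v) The measurement bracket for site $x$ is

$$
-u_x(n_x-\tfrac12)+\sum_{m,m'}P^\dagger KP-K+O(\epsilon^2+u^2).
$$

It vanishes exactly outside the $b$ sites above. The currents $j_{x-1}$ and $j_x$ are off-diagonal on site $x$, so $P^\dagger j_{x-1}P=P^\dagger j_xP=0$ for every $m,m'$. The other currents commute with $P$. Thus

$$
\sum_{m,m'}P^\dagger KP-K=-e_{x-1}j_{x-1}-e_xj_x .
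$$

Summing over $x$, the measurements contribute $-\Gamma N_u-2\Gamma K+O\big(\Gamma b(\epsilon^2+u^2)\big)$.

The leading terms in (iv) and (v) cancel, leaving

$$
\|Q\|\le C\Big[\sum_x|\dot e_x|+J\sum_x|e_x-e_{x-1}|+\Gamma b(\epsilon^2+u^2)\Big].\tag{B6}
$$

### 4. Integration over time

The function $F$ has a bounded continuous second derivative, and $\dot f_x=JyF'(y)/r$ with $y=(\ell-x)/r$. Therefore

$$
|\dot e_x|\le CJ\beta|\theta|/r^2,\qquad|e_x-e_{x-1}|\le C\beta|\theta|/r^2\quad(x\ge2).
$$

The end term obeys $|e_1-e_0|\le\sum_{x\ge2}|e_x-e_{x-1}|$, because $e_L=0$. Equations (B4) and (B6) now give $\|Q\|\le CJ\beta\theta^2\min(r,\ell)/r^2$. As $r_0\ge\beta$,

$$
\int_0^T\|Q\|\,dt\le C\beta\theta^2\int_{r_0}^\infty\frac{\min(r,\ell)}{r^2}\,dr\le C\beta\theta^2\big[1+\ln(1+\ell/\beta)\big].
$$

At all times, $\|K\|\le b\epsilon\le6\beta|\theta|$. Integrating Eq. (B3) and using Eq. (B1),

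$$
\ln\mathbb E\,e^{\theta R_\theta}\le|\theta|r_0+\|K(0)\|+\|K(T)\|+\int_0^T\|Q\|\,dt\le C\theta^2\Lambda .
$$

This is Eq. (9).

### 5. Entropy

Equations (4) and (9) give $\ln\mathbb Ee^{\Phi_A(\theta)/2}\le C\theta^2\Lambda$ for $\theta\ge1$.

By Eq. (A1), $\Phi_A(\theta)\le4\sinh^2(\theta/2)\mathcal F_A$. Also $\mathcal F_A\le2\Phi_A(1)$, since $4\sinh^2(1/2)>1$ and $\ln(1+v)\ge v/2$ on $[0,1/4]$. Equation (6) therefore implies

$$
S_A\le2\Phi_A(1)+\int_1^\infty\frac{\Phi_A(\theta)\,d\theta}{4\sinh^2(\theta/2)}\equiv\int\Phi_A\,d\mu .
$$

The positive measure $\mu$ has mass $2+1/(e-1)<3$ and a finite second moment. Hölder's inequality gives

$$
\ln\mathbb E\,e^{S_A/6}\le\frac13\int\ln\mathbb E\,e^{\Phi_A(\theta)/2}\,d\mu(\theta)\le C\Lambda .
$$

Jensen's inequality completes Eq. (10). ∎

## Appendix C: Proof of Theorem 2

### 1. Averaged dynamics

Work in the $N$-boson sector, with inner product $(X,X')=\operatorname{tr}(\rho_NX^\dagger X')$ and norm $\|\cdot\|_2$. The averaged dynamics has generator

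$$
\mathcal L=-i[H,\cdot]-\Gamma\mathcal M .
$$

Here $\mathcal M$ multiplies a Fock-basis operator $|\mathbf n\rangle\langle\mathbf n'|$ by the number of sites at which $\mathbf n$ and $\mathbf n'$ differ. The commutator term is anti-self-adjoint and $\mathcal M\ge0$, so $e^{t\mathcal L}$ is a contraction.

An eigenoperator $X$ with purely imaginary eigenvalue must satisfy $\mathcal MX=0$, so it is diagonal. Then $[H,X]$ is proportional to $X$ and has zero diagonal, so it vanishes. Hopping connects the whole sector, which forces $X\propto1$. The averaged state therefore converges to $\rho_N$. For fixed $s$ and $T\to\infty$, we may start the window in $\rho_N$. We relabel the window as $[0,s]$.

### 2. Second moment of the residual

Write $O_t=N_{f(t)}$ and $B_t=\int_0^te^{(t-t')\mathcal L}\dot O_{t'}\,dt'$. Weighting a measurement of $\rho_N$ by $m-\bar n$ produces $(n_x-\bar n)\rho_N$, and unweighted measurements are included in $e^{t\mathcal L}$ (compare Ref. [18]). Expanding $R^2$ gives

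$$
\mathbb ER^2=\mathcal E_s+\frac\chi\Gamma\int_0^s\sum_x\dot f_x^2\,dt,\qquad
\mathcal E_t=\|O_t\|_2^2-2(O_t,B_t)+2\int_0^t(\dot O_{t'},B_{t'})\,dt' .
$$

The three terms of $\mathcal E$ come from the final outcome squared, its product with one event, and pairs of distinct events. The remaining term pairs each event with itself.

Let $Z=O-B$ and

$$
\mathcal J=i[H,O]=\sum_x(f_{x+1}-f_x)J_xj_x .
$$

Since $O$ is diagonal, $\mathcal L^*O=\mathcal J=-\mathcal LO$ and $(\mathcal J,O)=0$. Using $\dot B=\dot O+\mathcal LB$, we find

$$
\dot{\mathcal E}=-2(O,\mathcal LB)=2(\mathcal J,Z),\qquad\dot Z=\mathcal LZ+\mathcal J .
$$

The current satisfies $\mathcal M\mathcal J=2\mathcal J$. If $Z'$ is the projection of $Z$ onto this eigenspace, then

$$
\frac d{dt}\big(\mathcal E+\|Z\|_2^2\big)=4(\mathcal J,Z)-2\Gamma(Z,\mathcal MZ)\le4\|\mathcal J\|_2\|Z'\|_2-4\Gamma\|Z'\|_2^2\le\frac{\|\mathcal J\|_2^2}\Gamma .
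$$

Currents on different bonds are orthogonal, so $\|\mathcal J\|_2^2\le\kappa\|\Omega f\|^2$. Integration gives

$$
\mathbb ER^2\le2\|O_0\|_2^2+\frac1\Gamma\int_0^s\big(\chi\|\dot f\|^2+\kappa\|\Omega f\|^2\big)\,dt .\tag{C1}
$$

### 3. Evaluation

For the profile (11), $f(0)$ tends to a constant vector as $s\to\infty$. Hence $O_0\to0$ in the $N$-boson sector. The second term of Eq. (C1) tends to $g\,1_A^{\mathsf T}\Omega\,1_A$.

The nonzero eigenvalues of $\Omega$ are $2\sin(\pi k/2L)$, with eigenvectors $\sqrt{2/L}\cos[\pi k(x-\frac12)/L]$. Their overlaps with $1_A$ are

$$
\sqrt{\frac2L}\;\frac{\sin(\pi k\ell/L)}{2\sin(\pi k/2L)} .
$$

Together with Eq. (4), this proves Eq. (12).

For $\ell=L/2$, only odd $k$ contribute. The stated bound follows from $1/\sin y\le1/y+1-2/\pi$ on $(0,\pi/2]$ and $\sum_{k<L,\ k\text{ odd}}1/k\le1+\frac12\ln L$. ∎

To obtain Eq. (13), note that for $d=2$ one has $\chi=\bar n(1-\bar n)$ and $\operatorname{tr}(\rho_Nj_x^2)=2\chi L/(L-1)$. For $d>N$, the uniform distribution of occupations has $\chi=\bar n(1+\bar n)(L-1)/(L+1)$. Distinct sites have covariance $-\chi/(L-1)$, so $\operatorname{tr}(\rho_Nj_x^2)=2\operatorname{tr}[\rho_Nn_x(n_{x+1}+1)]\le2\bar n(1+\bar n)$.

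## Appendix D: Proof of Theorem 3

### 1. Reduction to correlations

At time $T$, measure the sites outside $A$ one by one, in a fixed order and in the number basis. At the end, $A$ is pure.

Let $\rho$ be the conditional state just before site $x$ is measured. That measurement lowers the mean entropy of $A$ by a Holevo quantity, which is at most the mutual information $I(x{:}A)_\rho$. Hence $\mathbb ES_A\le\sum_{x\notin A}\mathbb E\,I(x{:}A)_\rho$.

We use Lemma 2 of Ref. [25]. If two states have trace distance at most $\delta\le1$, their conditional entropies $S(x|A)$ differ by at most

$$
2\delta\ln d+(1+\delta)\,h_2\big(\delta/(1+\delta)\big).
$$

The second term equals $\ln(1+\delta)+\delta\ln(1+1/\delta)$. It is at most $2\sqrt\delta$, because $\ln(1+y)\le\sqrt y$. With $\delta_x=\frac12\|\rho_{xA}-\rho_x\otimes\rho_A\|_1$, we obtain

$$
\mathbb E\,S_A\le2(1+\ln d)\sum_{x\notin A}\mathbb E\sqrt{\delta_x}.\tag{D1}
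$$

Fix $x$, and for now fix all measurement times and positions. Let $\mathbf m$ collect all pairs $(m,m')$ and the final outcomes obtained before $x$. Let $\sigma_{\mathbf m}$ be the unnormalized conditional state. Its trace $p_{\mathbf m}$ is the Born probability. Define the bilinear map

$$
\mathcal B(\sigma,\sigma')=\tfrac12\big(\sigma_{xA}\operatorname{tr}\sigma'-\sigma'_x\otimes\sigma_A\big).
$$

Then

$$
p_{\mathbf m}\sqrt{\delta_x}=\|\mathcal B(\sigma_{\mathbf m},\sigma_{\mathbf m})\|_1^{1/2},\qquad\|\mathcal B(\sigma,\sigma')\|_1\le\|\sigma\|_1\|\sigma'\|_1 .\tag{D2}
$$

### 2. Expansion in space-time cells

Divide $[0,T]$ into slabs of length $\tau=\ln(\Gamma/h)/(2\Gamma)$, allowing the first to be shorter. Put $\eta=2h\tau$.

A *cell* $c=(y,k)$ consists of a site $y$ and a slab $k$. It *touches* the sites $y,y+\mathbf e_1,\dots,y+\mathbf e_D$ during that slab. It is *dark* if $k\ge2$ and $y$ is not measured in slab $k$. Cells are dark independently, each with probability at most $e^{-\Gamma\tau}$.

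Two cells are adjacent if all their space and time coordinates differ by at most one. Each cell has at most $q$ neighbors. Cells touching the same site in equal or consecutive slabs are adjacent.

Replace $V_y$ by $z_cV_y$ in cell $c$. For disjoint sets of cells $X$ and $X_0$, define $\sigma_{\mathbf m}[X,X_0]$ as follows:

- take the difference between $z_c=1$ and $z_c=0$ in every $c\in X$;
- set $z_c=0$ on $X_0$;
- set $z_c=1$ elsewhere.

We claim that

$$
\sum_{\mathbf m}\|\sigma_{\mathbf m}[X,X_0]\|_1\le\eta^{|X|}.\tag{D3}
$$

The mixed difference is the integral of the mixed derivative over $[0,1]^X$. By Duhamel's formula, that derivative inserts one commutator $-i[V_y,\cdot]$ in each cell of $X$, integrated over its slab. Store the outcomes in a classical register. For real $z$, the evolution between insertions is then a quantum channel, which does not increase the trace norm. Each insertion costs at most $2h$, and each time integral at most $\tau$. The result is block diagonal in the register, so its trace norm is the sum over $\mathbf m$. This proves Eq. (D3).

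Expanding every non-dark cell gives $\sigma_{\mathbf m}=\sum_X\sigma_{\mathbf m}^X$. Here $X$ runs over sets of non-dark cells, and $\sigma_{\mathbf m}^X=\sigma_{\mathbf m}[X,X_0]$ with $X_0$ the remaining non-dark cells.

### 3. Cancellation of disconnected terms

Insert this expansion in both arguments of $\mathcal B$. For a pair $(X,X')$, call a cell *open* if it is dark or belongs to $X\cup X'$. Let $\mathcal C$ be the connected cluster of open cells that touches $x$ in the last slab. It is unique, because all cells touching $x$ in that slab are adjacent. It may be empty.

Consider a site that no open cell touches in slab $k$. All its couplings are then switched off in both copies. If $k\ge2$, it is also measured during the slab. Its Kraus operator for the slab has rank at most one, so it acts as $O\mapsto\operatorname{tr}(EO)\,E'$. The single-site operators $E$ and $E'$ are fixed by the record. If $k=1$, its output is likewise fixed, because the initial state is a product.

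Such a site therefore passes no tensor index through the slab. Distinct clusters never touch the same site in equal or consecutive slabs, so they factorize:

$$
\sigma_{\mathbf m}^X=\phi(X\cap\mathcal C)\otimes\xi(X\setminus\mathcal C).
$$

Here $\phi$ acts on $x$ and the other sites touched by $\mathcal C$ in the last slab, and $\xi$ acts on the rest. The maps $\phi$ and $\xi$ depend only on the record and the set of open cells. They are the same for $X'$, whose factors we denote by $\phi'$ and $\xi'$.

If $\mathcal C$ does not touch $A$ in the last slab, then

$$
\mathcal B(\phi\otimes\xi,\phi'\otimes\xi')=\tfrac12\big(\phi_x\operatorname{tr}\phi'-\phi'_x\operatorname{tr}\phi\big)\otimes\xi_A\operatorname{tr}\xi' .
$$

Exchanging $X\cap\mathcal C$ with $X'\cap\mathcal C$ is an involution that preserves the open cells and reverses the sign of this expression. All such terms therefore sum to zero.

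### 4. Bound on the connected terms

Fix a connected set $\mathcal C$ touching both $x$ and $A$ in the last slab. It is the cluster of $x$ exactly when its cells are open and all other adjacent cells are closed. If an adjacent cell is dark, there is no contribution.

Otherwise, the cells beyond $\mathcal C$ and its neighbors are unconstrained. Summing over them restores $z_c=1$ there, in each copy. The contribution of $\mathcal C$ is thus

$$
\sum_{X\cup X'=\mathcal C^*}\mathcal B\big(\sigma_{\mathbf m}[X,X_0],\sigma_{\mathbf m}[X',X_0']\big).
$$

Here $\mathcal C^*$ is the non-dark part of $\mathcal C$. The set $X_0$ consists of $\mathcal C^*\setminus X$ and the outer neighbors of $\mathcal C$, and $X_0'$ is defined likewise.

Apply Eq. (D2), subadditivity of the square root, the Cauchy–Schwarz inequality in $\mathbf m$, and Eq. (D3):

$$
\sum_{\mathbf m}p_{\mathbf m}\sqrt{\delta_x}\le\sum_{\mathcal C}\sum_{X\cup X'=\mathcal C^*}\eta^{(|X|+|X'|)/2}=\sum_{\mathcal C}(2\sqrt\eta+\eta)^{|\mathcal C^*|}.
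$$

Now average over the measurement times. Since $e^{-\Gamma\tau}+2\sqrt\eta+\eta=w$,

$$
\mathbb E\sqrt{\delta_x}\le\sum_{\mathcal C}w^{|\mathcal C|}.\tag{D4}
$$

In a graph of maximum degree $q$, at most $(eq)^{n-1}$ connected sets of size $n$ contain a given vertex [26]. At most $D+1$ cells touch $x$ in the last slab.

A cluster of size $n$ can touch both $x$ and $A$ only if their distance in the maximum norm is at most $n$. A monotone lattice path from such an $x$ to a nearest site of $A$ crosses a bond of $\partial A$ within distance $n$. So there are at most $(2n+1)^D|\partial A|$ such sites.

Using $eqw\le\frac12$ in Eqs. (D1) and (D4),

$$
\mathbb E\,S_A\le2(1+\ln d)(D+1)\,w\,|\partial A|\sum_{n\ge1}(2n+1)^D\,2^{1-n}.
$$

This is Eq. (14). For $D=1$ the sum equals $10$, so $C_1=40$. Finally, $h/\Gamma\le5\times10^{-6}$ gives $w<0.018<1/(16e)$. ∎
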